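# Short proofs of thickness, density and interpolation for self-similar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caetano, Chandler-Wilde and Hewett proved that the interior and the complement of a full-dimensional self-similar set with the open set condition are thick in the sense of Triebel. They deduced density and interpolation theorems for Besov and Triebel–Lizorkin spaces. We give short proofs of all three theorems in their full generality. The geometry reduces to finding one ball on each side of the boundary. The analysis uses a wavelet projection whose boundary terms are moved into these balls. This proves density directly and gives one extension formula for positive, zero and negative smoothness. No result about function spaces on domains is used.

## 1. Introduction

### Definitions

Let $S_1,\dots,S_M$ be similarities of $\mathbb R^n$ with ratios $\rho_i\in(0,1)$. Let $\Gamma$ be the unique non-empty compact set with $\Gamma=\bigcup_iS_i(\Gamma)$. It is an *$n$-attractor* if $\sum_i\rho_i^n=1$ and there is a non-empty bounded open set $O$ whose images $S_i(O)$ are disjoint subsets of $O$.

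A *domain* is a non-empty open set $\Omega\ne\mathbb R^n$. Its two *sides* are $\Omega^+=\Omega$ and $\Omega^-=\mathbb R^n\setminus\overline\Omega$. Balls and cubes are open, cubes are axis-parallel, and $\ell(Q)$ denotes edge length.

A domain is *thick* if, for all $c_1,\dots,c_4>0$ and $j_0\in\mathbb N$, there are $c_5,\dots,c_8>0$ with the following property. Whenever $r=2^{-j}$, $j\ge j_0$, and a cube $Q$ in one side satisfies
$$c_1r\le\ell(Q)\le c_2r,\qquad c_3r\le\operatorname{dist}(Q,\partial\Omega)\le c_4r,$$
some cube $Q'$ in the other side satisfies
$$c_5r\le\ell(Q')\le c_6r,\qquad c_7r\le\operatorname{dist}(Q',\partial\Omega)\le\operatorname{dist}(Q,Q')\le c_8r.$$

As in [CCH], $\dim_AF<n$ means that, for some $0<t<n$ and some $C$,
$$\int_{B(x,r)}\operatorname{dist}(y,F)^{t-n}\,dy\le Cr^t\qquad(x\in F,\ r>0).\tag{1}$$
Here $\dim_A$ is the Aikawa dimension, which equals the Assouad dimension [LT].

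Throughout, $X$, $X_0$ and $X_1$ denote Besov or Triebel–Lizorkin spaces $A^s_{p,q}(\mathbb R^n)$, where $A\in\{B,F\}$, $s\in\mathbb R$ and $0<p,q<\infty$. These include $H^s=B^s_{2,2}=F^s_{2,2}$. We write $X(\Omega)$ for the space of restrictions to $\Omega$, with the quotient quasi-norm, and $\widetilde X(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $X$.

### Known results and proofs

Caetano, Chandler-Wilde and Hewett [CCH, Theorems 2.8, 3.10 and 3.16] proved the following.

* **Thickness.** If $\Gamma$ is an $n$-attractor, then $\Gamma^\circ$ and $\Gamma^c$ are thick.
* **Density.** Suppose $\Omega$ is thick, $\partial\Omega$ is bounded and $\dim_A\partial\Omega<n$. Then $\widetilde X(\Omega)=\{f\in X:\operatorname{supp}f\subset\overline\Omega\}$ for $1<p,q<\infty$.
* **Interpolation.** Suppose $\Omega$ is thick, $\overline\Omega\neq\mathbb R^n$ and $\dim_A\partial\Omega<n$. Then (2) and (3) below hold for $1<p=p_0=p_1<\infty$.

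To my knowledge, theirs are the only proofs in this generality. For thickness, they first verify the interior half of the definition for $\Gamma^\circ$. They show that this property survives localisation, finite unions and passage to the interior of the closure, and apply this to a tiling of a neighbourhood of $\Gamma$. To apply the other two theorems to attractors, they obtain $\dim_A\partial\Gamma<n$ from the dimension theory of sub-self-similar sets.

For interpolation they use three different extension operators. Those for $s>0$ and $s<0$ come from Triebel's theory of wavelet bases on domains [T08, Theorems 4.4 and 4.7]. The one for $s$ near $0$ comes from the Frazier–Jawerth theorem on multiplication by characteristic functions [FJ, §13]. The three ranges are joined by Wolff's theorems [W] and reiteration, following Triebel's treatment of $d$-set boundaries [T08, Theorem 4.17].

Density for $s\ne0$ is due to Caetano, Hewett and Moiola [CHM], for all thick domains with $|\partial\Omega|=0$. It also rests on wavelet bases on domains. The case $s=0$ has a separate proof in [CCH].

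### What is new

We work with the familiar *two-sided corkscrew condition*:

> **(C)** There is $\kappa>0$ such that, for all $x\in\partial\Omega$ and $0<r\le1$, each of the two sets $B(x,r)\cap\Omega^\pm$ contains a ball of radius $\kappa r$.

Under (C) we have $\partial\Omega^-=\partial\Omega$ and $(\Omega^-)^-=\Omega$, so $\Omega^-$ also satisfies (C). For $N\in\mathbb N$, call $X=A^s_{p,q}(\mathbb R^n)$ *$N$-admissible* if $N>|s|+n/\min(1,p,q)$.

**Theorem 1.** *If $\Gamma$ is an $n$-attractor, then $\Gamma^\circ$ and $\Gamma^c$ satisfy (C) and are thick.*

**Theorem 2.** *Let $\Omega$ be a domain satisfying (C). This includes every thick domain with $\dim_A\partial\Omega<n$.*

**(a)** *For every $X$, we have $\widetilde X(\Omega)=\{f\in X:\operatorname{supp}f\subset\overline\Omega\}$.*

**(b)** *For each $N$, one linear formula defines a bounded extension operator $E:X(\Omega)\to X$ for all $N$-admissible $X$.*

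**(c)** *Let $\mathcal F$ be a real interpolation functor or, for Banach spaces, a complex one. If $\mathcal F(X_0,X_1)=X$, then, with equivalent quasi-norms,*
$$\mathcal F\big(X_0(\Omega),X_1(\Omega)\big)=X(\Omega),\qquad \mathcal F\big(\widetilde X_0(\Omega),\widetilde X_1(\Omega)\big)=\widetilde X(\Omega).$$

Let $0<\theta<1$ and $s=(1-\theta)s_0+\theta s_1$. The following two identities are classical on $\mathbb R^n$ ([T83, §2.4.2], [T78, §§2.4.1–2.4.2]), so (c) gives them on $\Omega$. For $s_0\ne s_1$ and $0<p,q,q_0,q_1<\infty$,
$$\big(A^{s_0}_{p,q_0}(\Omega),A^{s_1}_{p,q_1}(\Omega)\big)_{\theta,q}=B^s_{p,q}(\Omega).\tag{2}$$
For $1<p_i,q_i<\infty$, $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ and $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$,
$$\big[A^{s_0}_{p_0,q_0}(\Omega),A^{s_1}_{p_1,q_1}(\Omega)\big]_\theta=A^s_{p,q}(\Omega).\tag{3}$$
In particular, $\{H^s(\Omega)\}_{s\in\mathbb R}$ and $\{\widetilde H^s(\Omega)\}_{s\in\mathbb R}$ are interpolation scales.

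Thus Theorems 1 and 2 contain the three theorems above. The main contribution is the proof. It needs no stability properties of thickness, dimension theory, wavelet bases on domains, multiplier theorem, Wolff theorem or reiteration, and it has no case distinction in $s$.

There are also some by-products. The operator in (b) covers any bounded range of $s$, including ranges across $0$. Density holds for unbounded boundaries and for all $0<p,q<\infty$. Identity (2) allows $p\le1$, and (3) allows $p_0\ne p_1$. We do not reprove the auxiliary multiplier results of [CCH], which are no longer needed, or its applications to approximation and scattering.

### Credit for ideas

The volume argument in §2 is Schief's [S], and the maps $S_v^{-1}S_w$ are the neighbour maps of Bandt and Graf [BG]. Magnifying an interior copy of $\Gamma$ is a standard tiling device, also used in [CCH]. We apply it to one point at a time.

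Reading polynomial information from a nearby interior cube is the idea of Jones's extension [J]. Cohen, Dahmen and DeVore [CDD] adapt multiresolution analyses to domains in a related way. Restoring vanishing moments on an exterior cube is an idea of Triebel and Winkelvoß [TW]. Our extension formula combines these two devices in one telescoping sum. For Lipschitz domains, Rychkov [R] constructed an extension operator valid for all parameters at once.

## 2. Geometry

**Proof of Theorem 1.** For a word $w=i_1\dots i_k$, put $|w|=k$ and $S_w=S_{i_1}\circ\dots\circ S_{i_k}$, and let $\rho_w$ be the ratio of $S_w$. For each $k$, the sets $S_w(\Gamma)$ with $|w|=k$ cover $\Gamma$, and the corresponding sets $S_w(O)$ are disjoint subsets of $O$.

The sets $S_i(O)$ have total measure $\sum_i\rho_i^n|O|=|O|$, so their union is dense in $O$. Hence $\overline O=\bigcup_iS_i(\overline O)$, and $\overline O=\Gamma$ by uniqueness. In particular, the domain $\Gamma^\circ$ has boundary $\partial\Gamma$, and its other side is $\Gamma^c$.

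Fix a ball $B_0\subset O$ of radius $r_0$. Put $\delta=\operatorname{diam}\Gamma$, $\rho=\min_i\rho_i$ and $c=\rho r_0/\delta$.

*The interior ball.* Let $x\in\Gamma$ and $0<r\le\delta$. Take a shortest word $w$ with $x\in S_w(\Gamma)$ and $\rho_w\delta<r$. Then $S_w(\Gamma)\subset B(x,r)$, and minimality gives $\rho_w\delta\ge\rho r$. The ball $S_w(B_0)$ shows that
$$B(x,r)\cap O\ \text{ contains a ball of radius }cr.\tag{4}$$
Applying this construction to a ball $B(x,r)\subset O$ also gives a word $v$ with $S_v(\Gamma)\subset O$. Fix such a $v$.

*The exterior ball.* Let $x\in\partial\Gamma$, and take points $x_k\notin\Gamma$ tending to $x$. Since $S_v(x)\in O$, the points $S_v(x_k)$ eventually lie in $\Gamma\setminus S_v(\Gamma)$. So $S_v(x)$ lies in one of the finitely many closed sets $S_w(\Gamma)$ with $|w|=|v|$ and $w\ne v$.

Put $T=S_v^{-1}S_w$, so that $x\in T(\Gamma)$. The open set $T(O)$ misses $O$, so it misses $\overline O=\Gamma$. The ratio of $T$ is at least $\rho^{|v|}$. Apply (4) at $T^{-1}(x)$ and map by $T$. This shows that $B(x,r)\cap\Gamma^c$ contains a ball of radius $cr$ whenever $r\le\rho^{|v|}\delta$. Thus (C) holds with $\kappa=c\min(1,\rho^{|v|}\delta)$.

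*Thickness.* Let $\Omega$ be $\Gamma^\circ$ or $\Gamma^c$, and let $Q$ and $r$ be as in the definition of thickness. Choose $x\in\partial\Omega$ with $\operatorname{dist}(x,Q)\le c_4r$, and a ball $B(y,\kappa r)\subset B(x,r)$ in the side opposite to $Q$. The cube $Q'$ with centre $y$ and edge $\kappa r/\sqrt n$ satisfies
$$\kappa r/2\le\operatorname{dist}(Q',\partial\Omega)\le\operatorname{dist}(Q,Q')\le(c_4+1)r.$$
The middle inequality holds because every segment from $Q'$ to $Q$ meets $\partial\Omega$. ∎

The next lemma is not needed for attractors. It shows that Theorem 2 covers the general domains of [CCH].

**Lemma 3.** *A thick domain with $\dim_A\partial\Omega<n$ satisfies (C).*

*Proof.* Let $x\in\partial\Omega$ and $r=2^{-j}$ with $j\ge1$. At some $y\in B(x,r)$ the integrand in (1) is at most its mean. Hence $\operatorname{dist}(y,\partial\Omega)\ge\varepsilon r$, with $\varepsilon>0$ independent of $x$ and $r$.

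The cube with centre $y$ and edge $\varepsilon r/\sqrt n$ lies in one side, at distance between $\varepsilon r/2$ and $r$ from $\partial\Omega$. Thickness gives a cube of comparable size in the other side, at distance $O(r)$. So, for fixed constants $c',C'>0$, both sets $B(x,C'r)\cap\Omega^\pm$ contain a ball of radius $c'r$. As $j\geq 1$ is arbitrary, (C) follows. ∎

## 3. Standard facts on $\mathbb R^n$

Fix $N$, and let $X$ be $N$-admissible. The *moments* of a function $a$ are the numbers $\int x^\alpha a(x)\,dx$ with $|\alpha|<N$. Pairings are bilinear.

Elements of $X$ are distributions of order at most $N$, so $\langle f,a\rangle$ is defined for $f\in X$ and $a\in C_c^N(\mathbb R^n)$. The mollifications of such an $a$ converge to it in $C^N$ and in $X$. Therefore, if $\operatorname{supp}a\subset\Omega$, then $a\in\widetilde X(\Omega)$ and $\langle f,a\rangle$ depends only on $f|_\Omega$.

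Consider indices $\lambda$, each with a *level* $j\in\mathbb N_0$ and a *centre* $x_\lambda\in2^{-j}\mathbb Z^n$, with boundedly many indices for each level and centre. Functions $a_\lambda\in C^N(\mathbb R^n)$ form a *bump family* if, for some constant $C$,
$$\operatorname{supp}a_\lambda\subset B(x_\lambda,C2^{-j}),\qquad|\partial^\alpha a_\lambda|\le C2^{j(n/2+|\alpha|)}\quad(|\alpha|\le N).$$

**Fact A.** *Let $(a_\lambda)$ and $(b_\lambda)$ be bump families whose moments vanish except at finitely many levels. Then, for $f\in X$, the series $\sum_\lambda\langle f,a_\lambda\rangle b_\lambda$ converges unconditionally in $X$, and it defines a bounded operator on $X$.*

This is the estimate for local means followed by the estimate for sums of atoms [T08, Theorems 1.15 and 1.7]; see also [FJ, §§3, 12]. To match those statements, regard the exceptional levels as level $0$ and split the indices into finitely many subfamilies. Convergence is in quasi-norm because $p,q<\infty$. The appendix gives the short proof for $H^s$.

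**Fact B** (Daubechies wavelets; [D], [T08, §1.2.1 and Theorem 1.20]). *For $j\ge0$ there are sets $\Phi_j$ of real scaling functions and $\Psi_j$ of real wavelets, depending only on $n$ and $N$, with these properties.*

* *Together they form a bump family. The elements of $\Phi_j\cup\Psi_j$ have level $j$, and their supports have diameter at most $D2^{-j}$ for a fixed $D$.*
* *The moments of every $\psi\in\Psi_j$ vanish.*
* *$\Phi_j\cup\Psi_j$ and $\Phi_{j+1}$ are orthonormal bases of the same closed subspace of $L^2$.*
* *For every $f\in X$, the projections $P_jf=\sum_{\varphi\in\Phi_j}\langle f,\varphi\rangle\varphi$ converge to $f$ in $X$.*

## 4. Proof of Theorem 2

### 4.1. Moving scaling functions off the boundary

Call $\varphi\in\Phi_j$ *marginal* if the distances from $\operatorname{supp}\varphi$ to $\Omega$ and to $\Omega^c$ are both at most $2D2^{-j}$.

**Lemma 4.** *There are bump families $(\varphi^+)$ and $(\varphi^-)$, indexed by the marginal $\varphi$, such that $\varphi^\pm\in C_c^\infty(\Omega^\pm)$ has the same moments as $\varphi$.*

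*Proof.* Monomials are linearly independent as functionals on $C_c^\infty(B(0,1))$. So we can fix $\eta_\alpha$ in this space with $\int x^\beta\eta_\alpha=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|<N$.

Let $\varphi\in\Phi_j$ be marginal. The ball of radius $4D2^{-j}$ about a point of its support meets both $\Omega$ and $\Omega^c$, so it meets $\partial\Omega$. By (C), there are balls $B(y^\pm,\tau)\subset\Omega^\pm$, with $\tau=\kappa2^{-j}$, at distance $O(2^{-j})$ from the support. Put
$$\varphi^\pm(x)=\tau^{-n}\sum_{|\alpha|<N}\eta_\alpha\Big(\frac{x-y^\pm}\tau\Big)\int\varphi(z)\Big(\frac{z-y^\pm}\tau\Big)^\alpha dz.$$
Then $\varphi^\pm$ and $\varphi$ have the same integral against each $(x-y^\pm)^\beta$ with $|\beta|<N$, so they have the same moments. The integrals in the formula are $O(2^{-jn/2})$, which gives the derivative bounds. ∎

Let $M_j$ be the set of marginal $\varphi\in\Phi_j$ with $\operatorname{supp}\varphi\not\subset\Omega$. Define
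$$U_jg=P_jg-\sum_{\varphi\in M_j}\langle g,\varphi\rangle(\varphi-\varphi^+).\tag{5}$$
In words, $U_jg$ is the sum $\sum_{\varphi\in\Phi_j}\langle g,\varphi\rangle\varphi$ with the same coefficients, but with each function $\varphi\in M_j$ replaced by $\varphi^+$. It has three properties.

**(U1)** If every point of $\operatorname{supp}g$ is at distance at most $2D2^{-j}$ from $\Omega$, then every term of this sum is supported in $\Omega$. Indeed, if $\langle g,\varphi\rangle\neq0$ and $\operatorname{supp}\varphi\not\subset\Omega$, then $\varphi\in M_j$.

**(U2)** If $g$ has compact support, then the sum is finite and $U_jg$ has the same moments as $P_jg$.

**(U3)** If $\operatorname{dist}(\operatorname{supp}g,\Omega^c)>D2^{-j}$, then $U_jg=P_jg$. Indeed, no $\varphi\in M_j$ has support meeting that of $g$.

### 4.2. Density: part (a)

The inclusion $\subset$ is clear. For the converse, choose $N$ so that $X$ is $N$-admissible, and let $f\in X$ be supported in $\overline\Omega$. By (U1) and Fact A for a single level, $U_jf\in\widetilde X(\Omega)$.

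Since $f$ vanishes on $\Omega^-$, we have $\langle f,\varphi^-\rangle=0$. Thus (5) becomes
$$P_jf-U_jf=\sum_{\varphi\in M_j}\langle f,\varphi-\varphi^-\rangle(\varphi-\varphi^+).$$
The moments of $\varphi-\varphi^\pm$ vanish. By Fact A, the right side is the $j$-th block of a series that converges in $X$, so it tends to $0$. Since $P_jf\to f$, we get $U_jf\to f$. Hence $f\in\widetilde X(\Omega)$. ∎

### 4.3. Extension: part (b)

Let $\Lambda_j$ be the set of $e\in\Phi_j\cup\Psi_j$ whose support meets $\Omega$. For $e\in\Lambda_j$ put
$$a_e=(U_{j+1}-U_j)e,\qquad b_e=\begin{cases}e&\text{if }e\in\Psi_j,\\ e-e^-&\text{if }e\in\Phi_j\text{ is marginal},\\ 0&\text{otherwise.}\end{cases}$$
These functions have four properties.

1. *They form bump families.* For $b_e$ this follows from Lemma 4. Each $a_e$ is a combination, with bounded coefficients, of boundedly many functions $\varphi$ and $\varphi^+$, where $\varphi\in\Phi_j\cup\Phi_{j+1}$ has support meeting that of $e$.

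2. *Their moments vanish.* This is clear for $b_e$. By (U2), $a_e$ has the moments of $(P_{j+1}-P_j)e$, which is $e$ if $e\in\Psi_j$ and $0$ if $e\in\Phi_j$.

3. *Each $a_e$ is supported in $\Omega$.* Every point of $\operatorname{supp}e$ is within $D2^{-j}=2D2^{-(j+1)}$ of $\Omega$, so (U1) applies at both levels.

4. *Either $b_e=e$ on $\Omega$, or $a_e=0$.* Only non-marginal $e\in\Phi_j$ need checking. For these, $\operatorname{dist}(\operatorname{supp}e,\Omega^c)>2D2^{-j}$, so (U3) gives $a_e=(P_{j+1}-P_j)e=0$.

For $u\in X(\Omega)$ define
$$Eu=\sum_{\varphi\in\Phi_0\cap\Lambda_0}\langle u,U_0\varphi\rangle\,\varphi+\sum_{j\ge0}\sum_{e\in\Lambda_j}\langle u,a_e\rangle\,b_e.\tag{6}$$
Each $U_0\varphi$ here is $\varphi$ or $\varphi^+$, and is supported in $\Omega$ by (U1). Together with property 3, this shows that the pairings are defined and are unchanged when $u$ is replaced by any $f\in X$ with $f|_\Omega=u$.

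By properties 1 and 2 and Fact A, the series converges in $X$ and $\|Eu\|_X\le C\|f\|_X$. Taking the infimum over $f$ shows that $E:X(\Omega)\to X$ is bounded. Formula (6) does not depend on $X$.

It remains to show that $Eu=u$ on $\Omega$. Let $g\in C_c^\infty(\Omega)$. By property 4,
$$\sum_{e\in\Lambda_j}\langle b_e,g\rangle a_e=(U_{j+1}-U_j)\sum_{e\in\Lambda_j}\langle e,g\rangle e=(U_{j+1}-U_j)P_{j+1}g=(U_{j+1}-U_j)g.$$
These sums are finite. The last equality holds because $g$ and $P_{j+1}g$ have the same pairings with $\Phi_j\cup\Phi_{j+1}$. In the same way, $\sum_{\varphi\in\Phi_0\cap\Lambda_0}\langle\varphi,g\rangle U_0\varphi=U_0g$.

So (6), tested against $g$, telescopes. By (U3), $U_jg=P_jg$ for large $j$, and therefore
$$\langle Eu,g\rangle=\lim_j\langle f,U_jg\rangle=\lim_j\langle f,P_jg\rangle=\lim_j\langle P_jf,g\rangle=\langle u,g\rangle.\qquad∎$$

### 4.4. Interpolation: part (c)

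This is the usual retraction argument. Choose $N$ so that $X_0$, $X_1$ and $X$ are all $N$-admissible, and let $R$ denote restriction to $\Omega$. By (b) and the interpolation property, the maps
$$E:\mathcal F\big(X_0(\Omega),X_1(\Omega)\big)\to X,\qquad R:X\to\mathcal F\big(X_0(\Omega),X_1(\Omega)\big)$$
are bounded. So are $E:X(\Omega)\to X$ and $R:X\to X(\Omega)$. Hence the identity map $RE$ is bounded from each of $X(\Omega)$ and $\mathcal F(X_0(\Omega),X_1(\Omega))$ into the other.

For the second formula, let $E^-$ be the operator (6) for the domain $\Omega^-$, and put $\Pi f=f-E^-(f|_{\Omega^-})$. On each $N$-admissible $X$, this is a bounded projection onto $\{f\in X:f|_{\Omega^-}=0\}$, which equals $\widetilde X(\Omega)$ by (a). Repeat the argument with $\Pi$ in place of $R$ and the inclusion map in place of $E$. ∎

## Appendix. Fact A for $H^s$

For readers interested only in Sobolev spaces, we include the standard proof for $|s|<N$. Take finitely many coefficients $c_\lambda$. Let $g_j$ be the level-$j$ part of $\sum c_\lambda b_\lambda$, and let $\gamma_j$ be the $\ell^2$ norm of its coefficients.

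The balls $B_\lambda=B(x_\lambda,C2^{-j})$ of level $j$ have bounded overlap, so $\|g_j\|_{H^N}\lesssim2^{jN}\gamma_j$. The vanishing moments and Poincaré's inequality give
$$|\langle h,b_\lambda\rangle|\lesssim2^{-jN}\sum_{|\alpha|\le N}\|\partial^\alpha h\|_{L^2(B_\lambda)}\qquad(h\in H^N),$$
and at the exceptional levels this bound is trivial. Hence $\|g_j\|_{H^{-N}}\lesssim2^{-jN}\gamma_j$.

These two bounds show that the $L^2$ norm of $\widehat{g_j}$ on $\{2^k\le1+|\xi|<2^{k+1}\}$ is $O(2^{-N|j-k|}\gamma_j)$. Young's inequality for sequences now gives
$$\Big\|\sum_\lambda c_\lambda b_\lambda\Big\|_{H^s}^2\lesssim\sum_\lambda4^{j(\lambda)s}|c_\lambda|^2,$$
where $j(\lambda)$ is the level of $\lambda$. The same estimate for $(a_\lambda)$ and $-s$ gives, by duality,
$$\sum_\lambda4^{j(\lambda)s}|\langle f,a_\lambda\rangle|^2\lesssim\|f\|_{H^s}^2.$$
Together these prove boundedness and unconditional convergence. ∎

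## References

[BG] C. Bandt and S. Graf, Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure, *Proc. Amer. Math. Soc.* 114 (1992), 995–1001.

[CCH] A. M. Caetano, S. N. Chandler-Wilde and D. P. Hewett, Properties of IFS attractors with non-empty interiors, related rough domains, and associated function spaces and scattering problems, arXiv:2511.15213.

[CDD] A. Cohen, W. Dahmen and R. DeVore, Multiscale decompositions on bounded domains, *Trans. Amer. Math. Soc.* 352 (2000), 3651–3685.

[CHM] A. M. Caetano, D. P. Hewett and A. Moiola, Density results for Sobolev, Besov and Triebel–Lizorkin spaces on rough sets, *J. Funct. Anal.* 281 (2021), 109019.

[D] I. Daubechies, Orthonormal bases of compactly supported wavelets, *Comm. Pure Appl. Math.* 41 (1988), 909–996.

[FJ] M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, *J. Funct. Anal.* 93 (1990), 34–170.

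[J] P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, *Acta Math.* 147 (1981), 71–88.

[LT] J. Lehrbäck and H. Tuominen, A note on the dimensions of Assouad and Aikawa, *J. Math. Soc. Japan* 65 (2013), 343–356.

[R] V. S. Rychkov, On restrictions and extensions of the Besov and Triebel–Lizorkin spaces with respect to Lipschitz domains, *J. London Math. Soc.* 60 (1999), 237–257.

[S] A. Schief, Separation properties for self-similar sets, *Proc. Amer. Math. Soc.* 122 (1994), 111–115.

[T78] H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.

[T83] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[T08] H. Triebel, *Function Spaces and Wavelets on Domains*, European Mathematical Society, 2008.

[TW] H. Triebel and H. Winkelvoß, Intrinsic atomic characterizations of function spaces on domains, *Math. Z.* 221 (1996), 647–673.

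[W] T. H. Wolff, A note on interpolation spaces, in *Harmonic Analysis*, Lecture Notes in Math. 908, Springer, 1982, 199–204.
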